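\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}

\title{Large-scale quantization of trace\\ for all coarse cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

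\begin{document}
\maketitle

\begin{abstract}
The Kubo and Kitaev formulas pair a finite propagation idempotent with particular coarse cocycles. We prove that on every space of bounded geometry, the pairing with \emph{every} integral coarse cocycle is quantized. Its normalized value is rational, with a denominator controlled by the number of sites within the propagation of the operator. No assumption on the large-scale geometry is made. As a consequence, the pairings of degree at least two vanish for operators of locally finite rank, which answers a question of Ludewig and Thiang.
\end{abstract}

\section{Introduction}

In Roe's partitioned manifold index theorem \cite{Roe1}, a unitary is paired with a division of space into two halves. The Kubo formula for the Hall conductance pairs a projection with two half-planes, and Kitaev's formula \cite{Kitaev} pairs it with three sectors. Ludewig and Thiang \cite{LT} recognized the geometric input of these formulas as a coarse cocycle. They proved integrality, in every degree, for the cocycles which come from half-spaces and partitions.

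Every coarse cocycle defines such a trace formula. If $P=(P_{xy})$ is an idempotent of finite propagation on a discrete metric space $M$, and $\theta$ is a coarse cocycle of degree $n=2m$, it reads
\begin{equation}\label{intro}
[P;\theta]=\sum_{x_0,\dots,x_n\in M}\theta(x_0,\dots,x_n)\,\tr\big(P_{x_0x_1}P_{x_1x_2}\cdots P_{x_nx_0}\big).
\end{equation}
The cocycles of \cite{LT} are pulled back from $\R^n$. This leaves open whether quantization is inherited from Euclidean space, or is a property of large-scale traces as such. Index theory computes \eqref{intro} when $P$ is the index of a Dirac operator \cite{CM,Roe2}. But on a general space one cannot count on $P$ being an index. For spaces of bounded geometry, the coarse assembly map can fail to be surjective \cite{HLS}, and can fail to be rationally injective \cite{O1}.

\paragraph{Main results.}
Let $M$ have bounded geometry, and let $P$ be any finite propagation idempotent which is locally trace-class up to a scalar. We prove that for every integer-valued coarse cocycle $\theta$,
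\begin{equation}\label{intro2}
\frac{(2\pi i)^m(2m)!}{m!}\cdot[P;\theta]\ \in\ \frac1N\cdot\Z .
\end{equation}
The integer $N$ depends only on a bound for the number of sites within the propagation of $P$ from any one site. It does not depend otherwise on $M$ or $P$, and it does not depend on $\theta$ or its degree. In degrees above $N$ the pairing vanishes. The same holds for invertibles in odd degrees (Theorem~\ref{main}). The result covers expanders and all other bounded geometry counterexamples to the coarse Baum--Connes and Novikov conjectures.

Behind \eqref{intro2} is an index formula (Theorem~\ref{index}): each $P$ determines a manifold and a $K$-theory class on it whose Chern character computes all pairings of $P$ at once. The denominator cannot be dropped, and it cannot be bounded independently of $P$ and $M$ (Remark~\ref{denominators}).

Ludewig and Thiang end their paper by asking whether a finite propagation idempotent which is itself locally trace-class can have a non-zero Kubo or Kitaev pairing. In positive degree it cannot, on any proper metric space. On spaces of bounded geometry, it pairs to zero with every coarse cocycle of positive degree (Corollary~\ref{vanishing}).

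We use bounded geometry in an essential way, and we do not know whether rationality holds without it. Our bound for $N$ is very large.

\paragraph{Method of proof.}
Suppose that the sites carry labels, taken from nearby points of $M$, such that every path of $R$ hops of $P$ repeats a label. We compress by $P$ a Clifford symbol which depends on the label and on a parameter in projective space. A repeated label makes a product of anticommuting elements vanish. The compressed symbol is therefore invertible by a \emph{finite} Neumann series, except where the parameter is close to the label. This localizes $P$ on a manifold and gives the index formula.

On a general graph one cannot expect such labels. We obtain them by letting each site remember the recent past of the path which led to it. The space of such histories is contractible, so the pairing does not change. The Lov\'asz local lemma then yields a labelling of histories under which a walk of $L$ steps sees only $o(L)$ labels.

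\paragraph{History.}
The closest earlier results are \cite{LT} and Roe's index theorem \cite{Roe2}. Chern characters on classes coming from a corona are studied in \cite{Bunke}, and recent Kubo formulas for general half-spaces appear in \cite{Drouot,MS}. Yu \cite{Yu} used the Chern character to prove rational \emph{injectivity} of assembly for Schatten class group algebras; our concern is its \emph{range}. The degree zero analogue for complex group rings is Zalesskii's rationality theorem \cite{Za}. Vanishing of the Hall conductance for flat bands of finite range is known from \cite{CMST,SR}; see also \cite{BDF}.

Several ideas in the proof are borrowed. Transfer over a contractible space with a homotopy action comes from work on the Farrell--Jones conjecture \cite{BLR,BL}. Smoothing by exponentials of distances goes back to Gromov \cite{Gromov}, and random partitions by competing clocks are used in \cite{MPX}. The principle that short walks fill too little volume to be essential in high dimension belongs to the circle of ideas around Papasoglu's width estimate \cite{Pap} and the recent proof of the Bass conjecture \cite{O2}; no result of those papers is used. The compressed symbol is an algebraic relative of the spectral localizer \cite{LS}. The use of field automorphisms in Corollary~\ref{vanishing} follows Kaplansky \cite{Kap}.

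\paragraph{Structure of the paper.}
Section~\ref{pairings} defines the pairings and states the theorem. Sections~\ref{chern} and~\ref{labels} supply the two tools, a Chern--Weil calculus with values in chains and the labelling of walks. They are independent of each other. Section~\ref{proof} proves the theorem and its corollary.

\section{Trace pairings with coarse cocycles}\label{pairings}

\subsection{Operators and cocycles on a graph}

Let $M$ be a countable graph in which each vertex has at most $\Delta$ neighbours, where $\Delta\ge2$. The path metric, which may take the value $\infty$, is written $\dist$. A ball $B(x,r)$ has at most $\Delta^{r+1}$ points.

An \emph{$M$-module} is a family $(H_x)_{x\in M}$ of separable Hilbert spaces. An \emph{operator} between $M$-modules is a matrix $T$ of bounded operators $T_{xy}:H_y\to H'_x$ whose \emph{propagation} $\sup\{\dist(x,y):T_{xy}\neq0\}$ is finite. We require no uniform bound on the entries, since matrix products are finite sums. An operator is \emph{locally trace-class} if its entries are trace-class.

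A \emph{coarse $n$-cocycle} is an anti-symmetric function $\theta:M^{n+1}\to\C$ with
\[
\sum_{j=0}^{n+1}(-1)^j\theta(x_0,\dots,\widehat{x_j},\dots,x_{n+1})=0,
\]
which for each $r$ is non-zero on only finitely many tuples of diameter at most $r$. Throughout, $n\ge1$.

\begin{definition}\label{def}
For $n=2m$, let $P$ be an idempotent which differs by a locally trace-class operator from an idempotent $P_0$ of propagation zero. Define $[P;\theta]$ by \eqref{intro}. For $n=2m+1$, let $U$ be an invertible operator with $U-1$ locally trace-class, and put
\[
[U;\theta]=\sum_{x_0,\dots,x_n}\theta(x_0,\dots,x_n)\tr\big(U_{x_0x_1}(U^{-1})_{x_1x_2}\cdots U_{x_{n-1}x_n}(U^{-1})_{x_nx_0}\big).
\]
The \emph{normalized pairings} are
\[
\langle P,\theta\rangle=\frac{(2\pi i)^m(2m)!}{m!}\,[P;\theta],\qquad
\langle U,\theta\rangle=(2\pi i)^m\,m!\,[U;\theta].
\]
\end{definition}

The sums are finite. Only tuples of distinct points contribute, so all entries which occur are trace-class. For the cocycle $A_0\wedge\dots\wedge A_n$ of a coarsely transverse partition, $[P;\theta]$ and $[U;\theta]$ are the Kitaev pairings, and the theorem of \cite{LT} says that the normalized pairings are integers.

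\subsection{The quantization theorem}

\begin{theorem}\label{main}
For every $\Delta$ there is a positive integer $N$ with the following property. Let $M$ be a graph as above, and let $\theta$ be a coarse $n$-cocycle with values in an additive subgroup $\A\subseteq\C$. If $P$ has propagation at most one, respectively if $U$ and $U^{-1}$ do, then
\[
\langle P,\theta\rangle\in\tfrac1N\A,\qquad\text{respectively}\qquad\langle U,\theta\rangle\in\tfrac1N\A .
\]
These pairings are zero if $n>N$.
\end{theorem}

\begin{remark}[Metric spaces]\label{metric}
The theorem applies as follows in the setting of \cite{LT}. Let $M$ be a proper metric space of bounded geometry. Thus $M$ has an $r_0$-dense subset $M_0$ whose balls of any given radius have uniformly bounded cardinality. Choose a Borel map $\mathrm{pr}:M\to M_0$ which moves points by at most $r_0$, and let $H_x$ be the part of the Hilbert space over $\mathrm{pr}^{-1}(x)$. By coarse invariance, an anti-symmetric coarse cocycle $\theta$ on $M$ is cohomologous to $\mathrm{pr}^*(\theta|_{M_0})$. So its pairing with the Chern character of $P$ or $U$ is computed by Definition~\ref{def} on $M_0$. If the operators have propagation $r$, join points of $M_0$ at distance at most $r+2r_0$ by an edge. This graph has bounded degree, the operators have propagation at most one on it, and $\theta|_{M_0}$ is a coarse cocycle for it. This gives \eqref{intro2}.
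\end{remark}

\begin{remark}[Denominators]\label{denominators}
Give $\C\times\C P^k$ a metric which is conical at infinity, with link $S^1\times\C P^k$. The generator of $H^3(S^1\times\C P^k;\Z)$ defines an integral coarse class of degree four. By Roe's index theorem \cite[Ch.~4]{Roe2}, its normalized pairing with the finite propagation index of the spin$^c$ Dirac operator is, up to sign,
\[
\int_{\C P^k}\mathrm{Td}(\C P^k)\,c_1(\mathcal O(1))=\frac{d}{dt}\Big|_{t=0}\binom{t+k}{k}=1+\frac12+\dots+\frac1k .
\]
So already in degree four, $N$ has to grow with $\Delta$.
\end{remark}

\section{Chern--Weil theory with values in chains}\label{chern}

Fix a coarse $n$-cocycle $\theta$. The symbol $\pm$ stands for a sign which depends only on degrees, dimensions and orientations.

\subsection{Pairs of idempotents}

Let $Y$ be a manifold. A \emph{pair over $Y$} is a couple $T=(T',T'')$ of families of operators, parametrized by $Y$, of uniformly bounded propagation. We require that the entries of $T'$ and $T''$ be smooth in operator norm, and that those of $T'-T''$ be smooth in trace norm. With componentwise operations, pairs are the morphisms of an additive category $\cC_Y$. A pair with $T'=T''$ is called \emph{diagonal}.

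Introduce anticommuting variables $\psi_x$, $x\in M$, which also anticommute with odd differential forms. A \emph{$(j,i)$-chain} is a formal sum of terms $\psi_{x_0}\cdots\psi_{x_j}\,\alpha$ with $\alpha\in\Omega^i(Y)$, taken over tuples of uniformly bounded diameter. Let $\partial$ be the odd derivation with $\partial\psi_x=1$ which kills forms. Replacing $\psi_{x_0}\cdots\psi_{x_n}$ by $\theta(x_0,\dots,x_n)$ turns an $(n,i)$-chain $c$ into an $i$-form $\theta(c)$. The cocycle condition says that $\theta\circ\partial=0$.

Let $\Psi$ be the diagonal matrix with entries $\psi_x$. Then $\Psi^2=0$ and $\partial\Psi=1$. For a polynomial $T$ in $\Psi$, pairs and their differentials, put
\[
\Tr T=\sum_x\tr(T'_{xx}-T''_{xx}).
\]
The coefficient of each monomial of positive degree in the $\psi_x$ is a finite sum. On these coefficients, $\Tr$ vanishes on graded commutators.

For an idempotent pair $p$, the connection $\nabla=p(d+\Psi)p$ has curvature $F=p[d+\Psi,p]^2$. For $i+j=2k$, define
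\[
c^{j,i}(p)=\text{the $(j,i)$-component of }\ \frac{j!}{k!}\Tr(\Psi F^k),
\]
where $F^0=p$. For $i<0$ put $c^{j,i}=0$.

\begin{lemma}\label{descent}
We have $dc^{j,i}(p)=\partial c^{j+1,i+1}(p)$ for all $j\ge0$. Suppose that locally on $Y$, both members of $p$ differ from one constant idempotent of propagation zero in only finitely many entries. Then also $\partial c^{0,2k}(p)=\Tr(F_0^k)/k!$, where $F_0=p(dp)^2$.
\end{lemma}

\begin{proof}
The derivation $\partial$ kills $p$, $dp$ and $[\Psi,p]$, hence it kills $F$. So $\partial\Tr(\Psi F^k)=\Tr F^k$ wherever the sums are finite. This gives the second claim.

Write $\nabla=\nabla_0+A$ with $A=p\Psi p$, so that $F=F_0+[\nabla_0,A]+A^2$. Let $\mathsf N$ be the derivation which multiplies a term by its degree in the $\psi_x$. Then $[\nabla,A]=[\nabla_0,A]+2A^2=\mathsf NF$. By the Bianchi identity,
\[
d\Tr(\Psi F^k)=\Tr\big([\nabla,A]F^k\big)=\frac{\mathsf N\Tr F^{k+1}}{k+1}=\frac{\mathsf N\,\partial\Tr(\Psi F^{k+1})}{k+1}.
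\]
Take the component on which $\mathsf N=j+1$, and multiply by $j!/k!$.
\end{proof}

If $Y$ is closed and oriented, with $\dim Y\equiv n$ modulo $2$, we set
\[
I_Y(p)=\int_Y\theta\big(c^{n,\dim Y}(p)\big).
\]

\begin{lemma}\label{invariance}
The number $I_Y(p)$ is invariant under smooth homotopy and conjugation, is additive on orthogonal sums, and vanishes on diagonal pairs. If $q$ is a smooth idempotent matrix of finite size over a closed oriented manifold $X$ of dimension $2D$, then
\begin{equation}\label{product}
I_{Y\times X}(p\otimes q)=I_Y(p)\int_X\frac{\tr F_q^D}{D!},\qquad F_q=q(dq)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a pair over $Y\times[0,1]$, the form $\theta(c^{n,\dim Y})$ is closed by Lemma~\ref{descent}. This gives homotopy invariance. Additivity on direct sums and vanishing on diagonal pairs are clear. After adding zero blocks, conjugate idempotents are homotopic by a rotation, and an orthogonal sum is conjugate to the direct sum. Finally, the curvature of $p\otimes q$ is the sum of the commuting terms $F\otimes q$ and $p\otimes F_q$. The binomial theorem gives \eqref{product}.
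\end{proof}

\subsection{Invertibles}

Let $T$ be a point if $n$ is odd, and the unit circle if $n$ is even. For an invertible pair $U$ over $T$, consider the idempotents
\[
\begin{pmatrix}\cos^2s&U\cos s\sin s\\U^{-1}\cos s\sin s&\sin^2s\end{pmatrix},\qquad 0\le s\le\frac\pi2 .
\]
Continue for $\pi/2\le s\le\pi$ by the same formula with $U$ replaced by $1$, and reparametrize so that the resulting loop is smooth. This defines an idempotent pair $e^U$ over $T\times S^1$. Put $J(U)=I_{T\times S^1}(e^U)$.

\begin{lemma}\label{odd}
The function $J$ defines a homomorphism $K_1(\cC_T)\to\C$ which vanishes on diagonal pairs. For $U$ and $P$ as in Definition~\ref{def}, and $z\in T$ in the even case,
\begin{align*}
J(U,1)&=\pm(2\pi i)^{-m}\langle U,\theta\rangle,\\
J(zP+1-P,\ zP_0+1-P_0)&=\pm(2\pi i)^{1-m}\langle P,\theta\rangle .
\end{align*}
\end{lemma}

\begin{proof}
The function $J$ is additive on direct sums and homotopy invariant, and $UV\oplus1$ is homotopic to $U\oplus V$. This proves the first claim.

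For the pair $(U,1)$, only the first half of the loop contributes, and the second member has zero curvature. Trivialize the range of $e^U$ by the column $(U\cos s,\sin s)$. With $u=\sin^2s$ and $\Psi'=U^{-1}\Psi U$, we find
\[
A=u\Psi+(1-u)\Psi',\qquad F=du\,(\Psi-\Psi')+u(1-u)(\Psi\Psi'+\Psi'\Psi).
\]
The element $\Psi\Psi'+\Psi'\Psi$ commutes with $\Psi$ and $\Psi'$. Moreover $\Tr(\Psi'\Psi)^{m+1}=-\Tr(\Psi\Psi')^{m+1}$. Therefore
\[
c^{n,1}=\pm\frac{n!}{m!}\,u^m(1-u)^m\,du\,\Tr(\Psi\Psi')^{m+1}.
\]
Since $\int_0^1u^m(1-u)^m\,du=m!^2/n!$, we get $J(U,1)=\pm m!\,[U;\theta]$.

The constant pair $(P,P_0)$ has curvature $(P\Psi P\Psi P,0)$, so $\theta(c^{n,0})=\frac{n!}{m!}[P;\theta]$. The idempotent attached to $zP+1-P$ is the orthogonal sum $P\otimes e^z+(1-P)\otimes e^1$. The curvature of $e^1$ is zero, and that of $e^z$ is $\pm du\,z^{-1}dz$ on the first half of the loop, with integral $\pm2\pi i$. Now apply \eqref{product}.
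\end{proof}

\section{Labelling the windows of a walk}\label{labels}

Fix an integer $L$. A \emph{timed walk} consists of vertices $x_0,\dots,x_L$ with $\dist(x_{j-1},x_j)\le1$, together with times $s_1,\dots,s_L\in[0,2]$. It is \emph{ordered} if $s_1\le\dots\le s_L$. An ordered walk defines a step function $\gamma:[0,2]\to M$, which starts at $x_0$ and passes from $x_{j-1}$ to $x_j$ at time $s_j$. Its \emph{windows} are the functions $\gamma_t=\gamma(t+\cdot)|_{[0,1]}$ for $t\in[0,1]$. We identify step functions which agree almost everywhere. The distance between two step functions on $[0,1]$ is the measure of the set where they differ.

\begin{proposition}\label{labelling}
Let $\eta>0$. If $L$ is large enough in terms of $\Delta$ and $\eta$, there are $S,\delta>0$, depending only on $\Delta,\eta,L$, and a map $v$ from the set of all windows to $M$, such that for every ordered walk:
\begin{enumerate}[\normalfont(a)]
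\item $\dist(v(\gamma_t),x_0)\le S$ for all $t$;
\item $v$ takes at most $\eta L$ values on the $\delta$-neighbourhood of $\{\gamma_t:0\le t\le1\}$.
\end{enumerate}
\end{proposition}

We use the local lemma in its symmetric form \cite[Ch.~5]{AS}. Suppose that each of finitely many events has probability at most $p$, and is mutually independent of all but at most $k$ of the others. If $ep(k+1)\le1$, then with positive probability none of them occurs.

\begin{proof}
The constants $C_1,\dots,C_4$ below depend only on $\Delta$.

\medskip\noindent\emph{Step 1: Weights.}
Let $e^\beta=2\Delta$. Let $\kappa$ be the tent function supported on $[0,\frac12]$ with integral one. It has height $4$ and Lipschitz constant $16$. For a timed walk, $a\in[0,\frac32]$, and $z$ in the component of $x_0$, put
\begin{gather*}
V_a(z)=\dist(x_0,z)+\sum_{j=1}^L\big(\dist(x_j,z)-\dist(x_{j-1},z)\big)\int_{s_j}^\infty\kappa(t-a)\,dt,\\
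\mu_a(z)=\frac{e^{-\beta V_a(z)}}{\sum_ye^{-\beta V_a(y)}},\qquad
w_t(z)=\int\kappa(a-t)\mu_a(z)\,da,\qquad
\bar w(z)=\int_0^{3/2}\mu_a(z)\,da .
\end{gather*}
Since $|V_a(z)-\dist(x_0,z)|\le L$, the denominator converges, and
\begin{equation}\label{tail}
\mu_a(z)\le e^{2\beta L}(2\Delta)^{-\dist(x_0,z)}.
\end{equation}
For $t,t'\in[0,1]$ we have
\begin{equation}\label{weights}
\sum_zw_t(z)=1,\qquad\sum_z\bar w(z)=\tfrac32,\qquad w_t\le4\bar w,\qquad|w_t-w_{t'}|\le16|t-t'|\,\bar w .
\end{equation}
For an ordered walk, $V_a(z)=\int\kappa(t-a)\dist(\gamma(t),z)\,dt$. So $w_t$ depends only on the window $\gamma_t$.

By \eqref{tail}, there is $C_1$ such that $B(x_0,C_1L)$ carries at least half of the mass of every $w_t$. Put $\epsilon=\frac12\Delta^{-C_1L-1}$. Again by \eqref{tail}, there is $C_2\ge C_1$ such that
\begin{equation}\label{near}
w_t(z)\ge\epsilon e^{-L}\quad\Longrightarrow\quad\dist(x_0,z)\le C_2L .
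\end{equation}

\medskip\noindent\emph{Step 2: Rounding.}
A \emph{grid walk} is a timed walk obtained from an ordered one by rounding each time up or down to $L^{-1}\Z$. It need not be ordered. The number of grid walks starting at a given vertex is at most
\[
(\Delta+1)^L\binom{3L}{L}2^L\le(16\Delta+16)^L .
\]

Round the times of an ordered walk at random, independently and without bias. Mark the new quantities by a prime. For fixed $a$, the difference $X_z=V'_a(z)-V_a(z)$ is a sum of $L$ independent terms. Each has absolute value at most $4/L$, and mean at most $16/L^2$ in absolute value. Thus $|X_z|\le4$ and $\mathbb E|X_z|\le4L^{-1/2}+16L^{-1}$. From
\[
\frac{\mu_a'(z)}{\mu_a(z)}=\frac{e^{-\beta X_z}}{\sum_y\mu_a(y)e^{-\beta X_y}}
\]
we obtain
\begin{equation}\label{round}
e^{-8\beta}\le\frac{\mu'_a(z)}{\mu_a(z)}\le e^{8\beta},\qquad
\mathbb E\int_0^{3/2}|\mu'_a(z)-\mu_a(z)|\,da\le C_3L^{-1/2}\,\bar w(z).
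\end{equation}

\medskip\noindent\emph{Step 3: The random choice.}
Choose $C_4$ with $e^{C_4/2}>2(16\Delta+16)\Delta^{2C_2}$, and put $H=e^{8\beta}C_4L$. Next choose $\tau>0$ so small that
\[
(12\,e^{1+8\beta}C_4\tau/\eta)^{\eta}\le e^{-C_4},
\]
and an integer $A>48e^{8\beta}/\tau$. These choices of $\tau$ and $A$ do not depend on $L$. A \emph{profile} is a sequence $u_1,\dots,u_A$ of multiples of $H/A$ in $[0,H]$.

Let $E_z$, $z\in M$, be independent and uniform on $[\epsilon,1]$. Call a vertex $x$ \emph{bad} if one of the following holds for some grid walk starting at $x$.
\begin{enumerate}[(I)]
\item $E_z>C_4L\,w_0(z)$ for all $z\in B(x,C_1L)$.
\item For some profile, at least $\eta L/2$ vertices $z\in B(x,C_2L)$ satisfy
\[
\big|E_z-\max_iu_iw_{i/A}(z)\big|<\tau H\bar w(z).
\]
\end{enumerate}
Fix the grid walk. Then (I) is impossible if $C_4Lw_0(z)\ge1$ for some $z$ in the ball. Otherwise it has probability at most
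\[
\exp\Big(-\sum_{z\in B(x,C_1L)}(C_4Lw_0(z)-\epsilon)\Big)\le e^{1-C_4L/2}.
\]
Now fix a profile too. The inequalities in (II) are independent events, and by \eqref{weights} their probabilities add up to at most $6\tau H$. So $k=\lceil\eta L/2\rceil$ of them hold with probability at most $(6e\tau H/k)^k\le e^{-C_4L/2}$. Altogether, $x$ is bad with probability at most
\[
(16\Delta+16)^L\big(e+(A+1)^A\big)e^{-C_4L/2}.
\]
This event depends only on the $E_z$ with $z\in B(x,C_2L)$. It therefore shares variables with at most $\Delta^{2C_2L+1}$ events of the same kind. For large $L$, the local lemma applies to any finite set of vertices. Each bad event is open in the compact space $[\epsilon,1]^M$. Hence there is a choice of $(E_z)$ for which no vertex is bad. Fix it.

\medskip\noindent\emph{Step 4: The labels.}
For an ordered walk, let
\[
u(t)=\min_zE_z/w_t(z).
\]
The minimum exists by \eqref{tail}, because $E_z\ge\epsilon$. Define $v(\gamma_t)$ to be a minimizer, chosen once for each window. The window $\gamma_t$ is the window at time zero of the ordered walk with times $\max(s_j-t,0)$. Rounding that walk, and using \eqref{round} and the failure of (I), gives $u(t)\le H$.

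Call $z$ a \emph{contender} for the walk if $E_z\le(1+1/A)\,u(t)w_t(z)$ for some $t$. If $L$ is so large that $2H\le e^L$, then all contenders lie in $B(x_0,C_2L)$ by \eqref{near}. This proves (a) with $S=C_2L$.

Two windows at distance at most $\delta<1$ agree at some time, so their values are always within distance $2L$. Their functions $V_a$ then differ by at most $8L\delta$, and their weights by a factor of at most $e^{16\beta L\delta}$. Choose $\delta<1$ with $e^{32\beta L\delta}\le1+1/A$. Then the label of any window within $\delta$ of some $\gamma_t$ is a contender. It remains to show that there are at most $\eta L$ contenders.

Every $z$ satisfies $E_z\ge u(t)w_t(z)$ for all $t$. So a contender satisfies
\[
0\le E_z-\sup_tu(t)w_t(z)\le4H\bar w(z)/A .
\]
Choose a profile with $u_i$ within $H/A$ of the supremum of $u$ on $[\frac{i-1}A,\frac iA]$. By \eqref{weights}, each contender satisfies
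\[
\big|E_z-\max_iu_iw_{i/A}(z)\big|\le24H\bar w(z)/A .
\]
By \eqref{round} and Markov's inequality, there is a rounding of the walk such that
\[
\int_0^{3/2}|\mu'_a(z)-\mu_a(z)|\,da\le2C_3L^{-1/2}\bar w(z)
\]
for at least half of the contenders. For these, and for large $L$,
\[
\big|E_z-\max_iu_iw'_{i/A}(z)\big|\le\Big(\frac{24}A+\frac{8C_3}{\sqrt L}\Big)e^{8\beta}H\bar w'(z)<\tau H\bar w'(z).
\]
Since (II) fails at $x_0$, there are fewer than $\eta L$ contenders.
\end{proof}

\section{Proof of the quantization result}\label{proof}

By Lemma~\ref{odd}, it suffices to study $J(U)$ for an invertible pair $U$ over $T$ such that $U$ and $U^{-1}$ have propagation at most one. Fix such a pair, and write $Y=T\times S^1$.

\subsection{Transfer to the space of histories}

\begin{proposition}\label{transfer}
There are $R,S$, depending only on $\Delta$, and an idempotent pair $p$ over $Y$, independent of $\theta$, with the following properties.
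\begin{enumerate}[\normalfont(1)]
\item $I_Y(p)=\pm J(U)$, and $p$ has propagation at most $14$.
\item In the module on which $p$ acts, the space at each $x\in M$ is a finite direct sum of spaces $H_a$. Each such \emph{site} $a$ has a label $v(a)\in B(x,S)$.
\item If none of the entries $p_{a_0a_1},p_{a_1a_2},\dots,p_{a_{R-1}a_R}$ is identically zero, then two of the labels $v(a_0),\dots,v(a_R)$ coincide.
\end{enumerate}
\end{proposition}

We need the self-torsion $t(f)\in K_1$ of a chain homotopy equivalence $f$ from a finite complex in an additive category to itself \cite{Ran,BL}. It has two standard properties. First, $t(f)=t(f')$ if $\varepsilon f\simeq f'\varepsilon$ for some chain homotopy equivalence $\varepsilon$. Second, $t(f)=[f]$ for a complex concentrated in degree zero. Up to sign conventions, which $J$ does not see except for an overall sign, it is computed as follows. Take the differential plus a contraction of the mapping cone, as a map from the odd part to the even part, and identify both parts with the total module of the complex.

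\begin{proof}
Apply Proposition~\ref{labelling} with $\eta=1/42$ and $L=42R$, for a sufficiently large $R$. This gives $v$, $S$ and $\delta$. Put $\ell=14R$.

\medskip\noindent\emph{Step 1: Histories.}
Let $\cP_x$ be the set of step functions on $[0,1]$ defined by walks $x=x_0,x_1,\dots,x_k$ with $\dist(x_{j-1},x_j)\le1$ and with times
\[
s_1\le\dots\le s_k\le1,\qquad s_j\ge j/(2\ell).
\]
These have at most $2\ell$ steps, so they are windows. For $w\in M$ and $s\in[0,1]$, let $\pi_w^s\gamma$ be equal to $w$ on $[0,s)$ and to $\gamma(\cdot-s)$ on $[s,1]$. Write $\pi_w=\pi_w^{1/\ell}$. These maps are $1$-Lipschitz, and the condition on the times gives
\begin{equation}\label{closed}
\pi_x^s(\cP_x)\subseteq\cP_x,\qquad
\pi_x\pi_w^s(\cP_y)\subseteq\cP_x\quad\text{if }\dist(x,w)\le1,\ \dist(w,y)\le1 .
\end{equation}
In particular, $\cP_x$ is contractible.

The space $\cP_x$ is a finite union of continuous images of polytopes of dimension at most $2\ell$. Consider the moments $\int_{\gamma^{-1}(y)}t^j\,dt$ for $y\in B(x,2\ell)$ and $0\le j\le4\ell$. They are polynomials in the times. They also separate points of $\cP_x$, since a non-zero step function with at most $4\ell$ sign changes is not orthogonal to all polynomials of degree $4\ell$. So $\cP_x$ is homeomorphic to a compact semialgebraic set of dimension at most $2\ell$, and can be triangulated \cite[\S9.2]{BCR}. Choose triangulations of mesh at most $\delta_0=\delta/(21R+1)$.

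Let $C_x$ be the simplicial chain complex of $\cP_x$ over $\C$, and let $\iota$ be its inclusion into the singular complex. There are a chain map $r$ with $r\iota=1$ and a chain homotopy $b$ with $1-\iota r=[\partial,b]$, both of which preserve every subcomplex of $\cP_x$. (In this proof, $\partial$ is the boundary of these complexes.) Indeed, both complexes are free as functors on the poset of subcomplexes, so the natural quasi-isomorphism $\iota$ is a natural homotopy equivalence. A natural homotopy on simplicial chains vanishes for reasons of dimension, which gives $r\iota=1$. Thus $r$ and $b$ move supports by at most $\delta_0$.

\medskip\noindent\emph{Step 2: The transferred equivalence.}
On $H_x$-valued singular chains, define chain maps
\[
\mathsf F_{xy}=U_{xy}\otimes(\pi_x)_*,\qquad\mathsf G_{xy}=(U^{-1})_{xy}\otimes(\pi_x)_* .
\]
The maps $\pi_x\pi_w^s$, with $s$ running from $1/\ell$ to $0$, give a chain homotopy from $\mathsf{GF}$ to the matrix with entries
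\[
\sum_w(U^{-1})_{xw}U_{wy}\otimes(\pi_x)_*=\delta_{xy}\otimes(\pi_x)_* .
\]
The maps $\pi_x^s$ continue it to the identity. We obtain $\mathsf H$ with $1-\mathsf{GF}=[\partial,\mathsf H]$.

Now pass to the finite complex $C=(H_x\otimes C_x)_{x\in M}$ in $\cC_T$. Put
\[
f=r\mathsf F\iota,\qquad g=r\mathsf G\iota,\qquad h=r(\mathsf H+\mathsf Gb\mathsf F)\iota .
\]
Then $1-gf=[\partial,h]$. Exchanging $U$ and $U^{-1}$ gives $h'$ with $1-fg=[\partial,h']$. The augmentation $\varepsilon:C\to(H_x)$ is a chain homotopy equivalence, and $\varepsilon f=U\varepsilon$. Hence $t(f)=[U]$.

On the mapping cone of $f$, put
\[
\partial'=\begin{pmatrix}\partial&f\\0&-\partial\end{pmatrix},\qquad
\Gamma_1=\begin{pmatrix}h'&0\\g&-h\end{pmatrix}\begin{pmatrix}1&fh-h'f\\0&1\end{pmatrix},\qquad
\Gamma=\Gamma_1\partial'\Gamma_1 .
\]
One checks that $[\partial',\Gamma_1]=1$. It follows that $[\partial',\Gamma]=1$ and $\Gamma^2=0$, so $(\partial'+\Gamma)^2=1$. Therefore $t(f)$ is represented by an automorphism $\widetilde U$ of the total module of $C$, such that the blocks of both $\widetilde U$ and $\widetilde U^{-1}$ are polynomials of degree at most seven in $\partial,f,g,h,h'$. Let $p=e^{\widetilde U}$. Each of the five operators has propagation at most two, so (1) holds.

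\medskip\noindent\emph{Step 3: Counting labels.}
The sites of $p$ are two copies of each pair $(x,\sigma)$, where $\sigma$ is a simplex of $\cP_x$. Label such a site by the value of $v$ at a chosen point of $\sigma$. Then (2) holds.

Suppose that one of $\partial,f,g,h,h'$ has a non-zero entry from $(y,\sigma)$ to $(x,\sigma')$. By construction, there is a map $\pi$ of one of the two kinds in \eqref{closed}, with $s\le1/\ell$, such that all of $\sigma'$ lies within $3\delta_0$ of $\pi(\gamma)$ for each $\gamma\in\sigma$. The map $\pi$ prefixes at most two steps, of total duration at most $2/\ell$.

A path as in (3) consists of at most $7R=\ell/2$ such moves. Start with a point of its first simplex and apply the corresponding maps $\pi$ in turn. The resulting points are all windows of one ordered walk, since the total prefix has duration at most one and the number of steps is at most $2\ell+\ell=L$. The maps are $1$-Lipschitz, so each simplex of the path lies within $(21R+1)\delta_0=\delta$ of one of these windows. By Proposition~\ref{labelling}(b), the $R+1$ sites carry at most $\eta L=R$ labels.
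\end{proof}

\subsection{Localization over projective space}

Put $\rho=2S+14R$. The labels along a path of $R$ non-zero entries of $p$ have mutual distance at most $\rho$. For the moment, let $\nu:M\to\{0,\dots,D\}$ be any colouring, and let $B_z$ be the set of colours occurring in $B(z,\rho)$. On $X=\C P^D$, define
\[
Z_z=\Big\{[\lambda]:\sum_{i\in B_z}|\lambda_i|^2\ge\tfrac34|\lambda|^2\Big\},\qquad
O_z=\Big\{[\lambda]:\sum_{i\in B_z}|\lambda_i|^2>\tfrac12|\lambda|^2\Big\}.
\]

\begin{proposition}\label{localize}
There is an idempotent pair $\hat e$ over $Y\times X$, independent of $\theta$, with
\[
I_{Y\times X}(\hat e)=\pm(2\pi i)^DI_Y(p),
\]
and a constant diagonal idempotent pair $e_\infty$ of propagation zero, such that the following holds. If the $(x,y)$-entry of $\hat e-e_\infty$ is non-zero at a point over $[\lambda]$, then there is $z\in M$ with $[\lambda]\in Z_z$ and $x,y\in B(z,\rho_1)$. The number $\rho_1$ depends only on $R$ and $S$, and not on the colouring.
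\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the bundle over $X$ with fibre $\C^{D+1}/\C\lambda$. Represent the even and odd parts of its exterior algebra by orthogonal smooth idempotent matrices $q_+$ and $q_-$. The Chern character of $[q_+]-[q_-]$ is $\pm c_D(\mathcal Q)$, which has integral $\pm1$.

Write $\mathbf e_i$ for the standard basis of $\C^{D+1}$. Where its denominator is non-zero, the formula
\[
\xi_z(w)=\sum_{i\in B_z}w_i-\frac{\sum_{i\in B_z}\lambda_i}{\sum_{i\notin B_z}|\lambda_i|^2}\sum_{i\notin B_z}\bar\lambda_iw_i
\]
defines a section of $\mathcal Q^*$, with $\xi_z(\mathbf e_i)=1$ for $i\in B_z$. Choose a smooth function $\chi_z$ on $X$ which equals one outside $Z_z$ and vanishes near the zeros of the denominator. Let $G_z$ be exterior multiplication by $\mathbf e_{\nu(z)}$ plus contraction with $\chi_z\xi_z$. Then
\begin{equation}\label{clifford}
G_zG_{z'}+G_{z'}G_z=2\qquad\text{if }\dist(z,z')\le\rho\text{ and }[\lambda]\notin Z_z\cup Z_{z'} .
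\end{equation}
Let $G$ be the diagonal matrix with entry $G_{v(a)}$ at the site $a$. We write $p$ also for $p\otimes(q_++q_-)$, and put
\[
Q=pGp,\qquad K=(p-Q^2)^R .
\]

We claim that $K_{xy}$ vanishes over $[\lambda]$ if $[\lambda]\notin Z_z$ for all $z\in B(x,42R+S)$. To see this, use the identity
\[
p-Q^2=p(1-G^2)p-p[p,G]^2 .
\]
By \eqref{clifford}, $G^2=1$ at all sites which can contribute to $K_{xy}$. Since $p$ commutes with $[p,G]^2$, the entry $K_{xy}$ equals the corresponding entry of $(-1)^Rp[p,G]^{2R}$. An entry of $[p,G]^R$ is a sum of terms
\[
p_{a_0a_1}\cdots p_{a_{R-1}a_R}\otimes\big(G_{v(a_1)}-G_{v(a_0)}\big)\cdots\big(G_{v(a_R)}-G_{v(a_{R-1})}\big).
\]
Suppose the first factor is non-zero. By \eqref{clifford}, the $R$ differences in the second factor anticommute with each other and have square zero. Two labels coincide, so a consecutive block of these differences adds up to zero. A product of linearly dependent anticommuting elements vanishes. This proves the claim.

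Let $A$ be the block of $Q$ from $p\otimes q_+$ to $p\otimes q_-$. Let $B$ be the block of $Q\sum_{j<R}(p-Q^2)^j$ in the opposite direction. Writing $1$ for the identity of either summand, the remainders $K_+=1-BA$ and $K_-=1-AB$ are the two blocks of $K$. The usual index idempotent is
\[
e=\begin{pmatrix}K_+\\A\end{pmatrix}\begin{pmatrix}K_+&(1+K_+)B\end{pmatrix}
=\begin{pmatrix}K_+^2&K_+(1+K_+)B\\AK_+&1-K_-^2\end{pmatrix}.
\]
This formula gives an idempotent for any $A$ and $B$. Scaling both to zero gives a homotopy from $e$ to $p\otimes q_+$. With $f=p\otimes q_-$, every term of $e-f$ contains a factor $K_\pm$.

Finally, with $1$ again the identity of the whole module, put
\[
\mathsf W=\begin{pmatrix}f&1-f\\1-f&f\end{pmatrix},\qquad
\hat e=\mathsf W\big(e\oplus(1-f)\big)\mathsf W,\qquad e_\infty=1\oplus0 .
\]
Then $\mathsf W^2=1$ and $\hat e-e_\infty=\mathsf W((e-f)\oplus0)\mathsf W$. This is a sum of words in $p$ and operators of propagation zero. Each word has length bounded in terms of $R$ and contains a factor $K$. So the claim gives the support property. By Lemma~\ref{invariance},
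\[
I_{Y\times X}(\hat e)=I_{Y\times X}(p\otimes q_+)-I_{Y\times X}(p\otimes q_-)=\pm(2\pi i)^DI_Y(p).\qedhere
\]
\end{proof}

\subsection{The index formula}

Put $\rho_2=6\rho+2\rho_1$. Now choose the colouring so that distinct vertices within distance $\rho_2$ have distinct colours. A greedy choice does this with $D$ depending only on $\Delta$, and we may take $D\ge4$.

If $O_z$ meets $O_{z'}$, then $B_z$ and $B_{z'}$ share a colour. Hence
\begin{equation}\label{gap}
\dist(z,z')\le2\rho\qquad\text{or}\qquad\dist(z,z')>4\rho+2\rho_1 .
\end{equation}
Glue the sets $O_z$, $z\in M$, by identifying $O_z$ and $O_{z'}$ along their intersection in $X$ whenever $\dist(z,z')\le2\rho$. By \eqref{gap} this is an equivalence relation. The quotient is a Hausdorff manifold $W$ with a local diffeomorphism to $X$. The $O_z$ form a locally finite open cover of $W$, and the union $Z$ of the compact sets $Z_z\subseteq O_z$ is closed in $W$.

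By \eqref{gap} and Proposition~\ref{localize}, the matrix $\hat e-e_\infty$ over $[\lambda]$ is block diagonal, with one finite block for each point of $W$ over $[\lambda]$. Adding $e_\infty$ to that block defines an idempotent pair $g$ over $Y\times W$. It is smooth, because over $O_z$ the block is the restriction of $\hat e-e_\infty$ to $B(z,2\rho+\rho_1)$. It equals $e_\infty$ outside $Y\times Z$.

The two members of $g$ are families of idempotents on the Hilbert space $\bigoplus_xH_x$, with trace-class difference, which agree outside $Y\times Z$. They define a class
\[
y\in K^0\big(Y\times W,\ Y\times(W\setminus Z)\big).
\]
Its Chern character $\ch_k(y)$ is represented by $\pm(2\pi i)^{-k}\Tr(F_0^k)/k!$, where $F_0=g(dg)^2$.

Let $(\varphi_z)$ be a smooth partition of unity on $W$ subordinate to $(O_z)$. The form
\[
\omega_\theta=\sum_{z_0,\dots,z_n}\theta(z_0,\dots,z_n)\,\varphi_{z_0}\,d\varphi_{z_1}\cdots d\varphi_{z_n}
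\]
is the de Rham representative of $\theta$, viewed as a \v Cech cocycle for this cover. The sum is finite.

\begin{theorem}[Index formula]\label{index}
Let $P$ or $U$ be as in Theorem~\ref{main}, and let $W$ and $y$ be constructed from the corresponding pair in Lemma~\ref{odd}. For every coarse $n$-cocycle $\theta$ of the appropriate parity, the normalized pairing with $\theta$ equals
\[
\pm\int_{Y\times W}\ch_k(y)\wedge\omega_\theta,\qquad 2k=2D+\dim Y-n .
\]
For $k<0$ it is zero.
\end{theorem}

\begin{proof}
Put $\Phi=\sum_z\psi_z\varphi_z$, so that $\partial\Phi=1$ and $\partial\,d\Phi=0$. For $0\le j\le n$, write $c^j=c^{j,2k+j}(g)$ and
\[
t_j=\int_{Y\times W}\theta\big(c^j\,(d\Phi)^{n-j}\big).
\]
Over $O_z$, all variables $\psi_x$ which occur in $c^j$ or $\Phi$ have $x$ within a fixed distance of $z$. Since $\theta$ is coarse, only finitely many $O_z$ contribute. Also, $c^j$ vanishes outside $Y\times Z$. So these integrands, and those used below, have compact support.

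The chains of $\hat e$ are the sums of the chains of its blocks. Hence
\[
t_n=I_{Y\times X}(\hat e)=\pm(2\pi i)^DJ(U),
\]
where $U$ is the invertible pair. Applying $\theta\circ\partial=0$ to $\Phi\,c^j(d\Phi)^{n-j}$ gives
\[
t_j=\int_{Y\times W}\theta\big(\Phi\,(\partial c^j)\,(d\Phi)^{n-j}\big).
\]
For $j\ge1$ we have $\partial c^j=dc^{j-1}$ by Lemma~\ref{descent}. Stokes' theorem then gives $t_j=t_{j-1}$. If $k<0$, then $c^0=0$ and all $t_j$ vanish. Otherwise $\partial c^0=\Tr(F_0^k)/k!$ and $\theta(\Phi(d\Phi)^n)=\pm\omega_\theta$, so
\[
t_0=\pm(2\pi i)^k\int_{Y\times W}\ch_k(y)\wedge\omega_\theta .
\]
Finally, $k-D=-m$ for $n=2m+1$, and $k-D=1-m$ for $n=2m$. Comparing with Lemma~\ref{odd} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The class $k!\,\ch_k(y)$ is integral, being the rank for $k=0$ and a Newton polynomial in the Chern classes for $k>0$. It is supported on $Y\times Z$. The class of $\omega_\theta$ is pulled back from a finitely supported $\A$-valued cocycle on the nerve of the cover $(O_z)$, and the map from $Y\times Z$ to the nerve is proper. The cup product of the two classes therefore comes from compactly supported cohomology with coefficients in $\A$. So the integral in Theorem~\ref{index} lies in $\frac1{k!}\A$.

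We always have $k\le D$, and $k<0$ if $n>2D+2$. Since $D!\ge2D+2$, the theorem holds with $N=D!$.
\end{proof}

\subsection{Operators of locally finite rank}

The power of $2\pi i$ in the quantization theorem is transcendental, whereas the pairings of finite matrices are algebraic expressions in their entries. This forces the latter to vanish.

\begin{corollary}\label{vanishing}
Let $P$ or $U$ be as in Definition~\ref{def}, of any finite propagation, and let $n\ge2$. If the entries of $P-P_0$, respectively of $U-1$, have finite rank, then the pairing with every complex coarse $n$-cocycle is zero. This applies to every idempotent $P$ which is itself locally trace-class.
\end{corollary}

\begin{proof}
Adding edges, we may assume that the propagation is at most one. Let $R_x\subseteq H_x$ be the sum of the ranges of the entries of $P-P_0$ in row $x$. The finite-dimensional spaces $R_x+P_0R_x$ form a submodule which is invariant under $P$ and $P_0$. Restricting to it does not change the pairing. So we may assume that each $H_x$ is finite-dimensional, and we choose bases. The same reduction works for $U$, using the ranges of the entries of $U^{\pm1}-1$. We continue with $P$; the argument for $U$ is identical.

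Let $\A$ be the countable $\Q$-vector space spanned by the values of $\theta$. Apply a field automorphism $\sigma$ of $\C$ to the matrix entries of $P$ and $P_0$, and to the values of $\theta$. Theorem~\ref{main} applies to the result, because it assumes no uniform bound on the entries. It gives $(2\pi i)^m\sigma([P;\theta])\in\sigma(\A)$, that is,
\[
\big(\sigma^{-1}(2\pi i)\big)^m\,[P;\theta]\in\A .
\]
As $\pi$ is transcendental, $\sigma^{-1}(2\pi i)$ can be any transcendental number. There are uncountably many of these, and $m\ge1$. Hence $[P;\theta]=0$.

For the last assertion, let $P$ be locally trace-class, and take $P_0=0$. Let $B$ be the ball about $y$ whose radius is the propagation of $P$. Since $P^2=P$, the range of column $y$ of $P$ is fixed by the compact operator $(P_{xx'})_{x,x'\in B}$. It is therefore finite-dimensional.
\end{proof}

\begin{remark}
This answers the closing question of \cite{LT} on an arbitrary proper metric space, with no assumption of bounded geometry. Let $X_1,\dots,X_n$ be coarsely transverse half-spaces, $n\ge1$. If some $X_i$ or $X_i^c$ is empty, the Kubo pairing is trivially zero. Otherwise, define $f_i(x)=\lceil\dist(x,X_i^c)\rceil$ on $X_i$, and $f_i(x)=-1-\lceil\dist(x,X_i)\rceil$ on $X_i^c$. Then $(f_1,\dots,f_n)$ is a Borel coarse map to $\Z^n$ which pulls the standard half-spaces back to the $X_i$. A locally trace-class idempotent of finite propagation thus becomes one over $\Z^n$, with the same Kubo pairing. For even $n$ this is zero by Corollary~\ref{vanishing}. For odd $n$ it is zero by \cite[\S2.3]{LT}. By \cite[\S5.4]{LT}, every Kitaev pairing of positive degree is a rational multiple of a Kubo pairing, so it vanishes as well.
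\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BDF} S.~Bachmann, Z.~Du and M.~Fraas, Free fermion frustration-free models have zero Hall conductance, arXiv:2610.21172.
\bibitem{BL} A.~Bartels and W.~L\"uck, The Borel conjecture for hyperbolic and CAT(0)-groups, \emph{Ann. of Math.} 175 (2012).
\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups, \emph{Invent. Math.} 172 (2008).
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{Bunke} U.~Bunke, Transgressions and Chern characters in coarse homotopy theory, preprint, 2025.
\bibitem{CMST} L.~Chen, T.~Mazaheri, A.~Seidel and X.~Tang, The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models, \emph{J. Phys. A} 47 (2014).
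\bibitem{CM} A.~Connes and H.~Moscovici, Cyclic cohomology, the Novikov conjecture and hyperbolic groups, \emph{Topology} 29 (1990).
\bibitem{Drouot} A.~Drouot, Geometric bulk conductances in even dimensions, arXiv:2610.16208.
\bibitem{Gromov} M.~Gromov, Volume and bounded cohomology, \emph{Publ. Math. IH\'ES} 56 (1982).
\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, Counterexamples to the Baum--Connes conjecture, \emph{Geom. Funct. Anal.} 12 (2002).
\bibitem{Kap} I.~Kaplansky, \emph{Fields and Rings}, University of Chicago Press, 1969.
\bibitem{Kitaev} A.~Kitaev, Anyons in an exactly solved model and beyond, \emph{Ann. Physics} 321 (2006).
\bibitem{LS} T.~Loring and H.~Schulz-Baldes, Finite volume calculation of $K$-theory invariants, \emph{New York J. Math.} 23 (2017).
\bibitem{LT} M.~Ludewig and G.~C.~Thiang, Large-scale quantization of trace I: Finite propagation operators, arXiv preprint, June 2025.
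\bibitem{MS} A.~Martinian and T.~Stoiber, Kubo formulas and bulk-edge correspondence for curved boundaries, arXiv:2608.29524.
\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu, Parallel graph decompositions using random shifts, \emph{Proc. SPAA}, 2013.
\bibitem{O1} OpenAI, A counterexample to the coarse Novikov conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{O2} OpenAI, The Bass trace conjecture and the characteristic-zero Kaplansky idempotent conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{Pap} P.~Papasoglu, Uryson width and volume, \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem{Ran} A.~Ranicki, The algebraic theory of torsion I. Foundations, in \emph{Algebraic and Geometric Topology}, Lecture Notes in Math. 1126, Springer, 1985.
\bibitem{Roe1} J.~Roe, Partitioning non-compact manifolds and the dual Toeplitz problem, in \emph{Operator Algebras and Applications}, Vol.~1, Cambridge University Press, 1988.
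\bibitem{Roe2} J.~Roe, Coarse cohomology and index theory on complete Riemannian manifolds, \emph{Mem. Amer. Math. Soc.} 104 (1993), no.~497.
\bibitem{SR} P.~Sathe and R.~Roy, Topological triviality of flat Hamiltonians, arXiv preprint, 2023.
\bibitem{Yu} G.~Yu, The Novikov conjecture for algebraic $K$-theory of the group algebra over the ring of Schatten class operators, \emph{Adv. Math.} 307 (2017).
\bibitem{Za} A.~E.~Zalesskii, On a problem of Kaplansky, \emph{Soviet Math. Dokl.} 13 (1972).
\end{thebibliography}

\end{document}
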